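\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\pad}{pad}

\begin{document}

\title{Hardness of Permutation Pattern Matching\\ on Three Parallel Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permutation Pattern Matching asks whether a permutation $\tau$ has a subsequence
ordered like a permutation $\pi$. Jel\'{\i}nek and Kyn\v{c}l proved that the problem
is NP-complete for $\pi$ avoiding $321$ and $\tau$ avoiding $4321$.

We give a short proof of their theorem by a reduction from Independent Set. The
pattern is drawn on two parallel lines and the text on three, so both visibly belong
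to the required classes. Correctness follows from a counting argument. After a change
of coordinates, the same reduction yields their hardness theorem for skew-merged
patterns.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$. A finite set of points in the plane, no two on a common
horizontal or vertical line, determines a \emph{permutation}: read the points from
left to right and record the ranks of their heights. We use such point sets to
describe permutations. An \emph{occurrence} of $\pi$ in $\tau$ is an injection from the
points of $\pi$ to the points of $\tau$ that preserves the horizontal and the vertical
order. If there is one, then $\tau$ \emph{contains} $\pi$, and otherwise $\tau$
\emph{avoids}~$\pi$.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
Permutation Pattern Matching (PPM)\\
\textit{Instance:} Two permutations, the \emph{pattern} $\pi$ and the \emph{text} $\tau$.\\
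\textit{Question:} Is there an occurrence of $\pi$ in $\tau$?}}
\end{center}

The NP-completeness of PPM is due to Bose, Buss and Lubiw~\cite{BBL}. To discuss
restricted inputs, let $\Av(\sigma)$ be the class of permutations avoiding $\sigma$, and
let $\cC_{r,s}$ be the class of unions of $r$ increasing and $s$ decreasing sequences.
Thus $\cC_{2,0}=\Av(321)$ and $\cC_{3,0}=\Av(4321)$. The members of $\cC_{1,1}$ are called
\emph{skew-merged}.

Guillemot and Vialette~\cite{GV} found a polynomial algorithm for the case when both
inputs are in $\cC_{2,0}$, and Albert, Lackner, Lackner and Vatter~\cite{ALLV} did the
same for $\cC_{1,1}$. Jel\'{\i}nek and Kyn\v{c}l~\cite{JK} showed that one more increasing
sequence in the text makes both cases hard. The first of the following two theorems is
their main result.

\begin{theorem}[\cite{JK}]\label{thm-main}
PPM is NP-complete on instances with $\pi\in\cC_{2,0}$ and $\tau\in\cC_{3,0}$.
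\end{theorem}

\begin{theorem}[\cite{JK}]\label{thm-skew}
PPM is NP-complete on instances with $\pi\in\cC_{1,1}\cap\Av(3142)$ and $\tau\in\cC_{2,1}$.
\end{theorem}

The original proof of Theorem~\ref{thm-main} starts from 3-SAT. It represents each
literal by a staircase of sandwiched pairs, and each clause by a three-level fork gadget
and a merge gadget. An occurrence is traced along the staircases by induction, and the
gadgets are checked by a case analysis. Jel\'{\i}nek, Opler and Pek\'arek carried this
construction over to grid classes~\cite{JOP20}. Later they gave a different reduction
from 3-SAT~\cite{JOP21}, which is more efficient and covers many classes of texts,
including $\Av(4321)$. It has several phases and a larger collection of gadgets.

We give a simpler proof of Theorem~\ref{thm-main}, in two steps. The first is that
adding many points on the diagonal turns containment of ordered matchings into
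containment of permutations. The second is a reduction from Independent Set to
containment of matchings, in which the pattern has arcs of one length and the text has
arcs of two lengths. The pattern is given by one formula and the text by two rules. We
never determine where an individual arc is mapped. We only count the arcs used in each
color, and these counts are almost conserved along the text. The only outside result we
need is the NP-hardness of Independent Set~\cite{Karp}.

Several ideas come from earlier work. Testing constraints one after another along a
bundle of parallel paths is the plan of~\cite{JK}. Our two rules offer a choice of routes
as the bypasses of that paper do, and our diagonal points use the pigeonhole argument
behind its anchors. Drawings of $321$-avoiding permutations on two parallel lines appear
in Waton's thesis~\cite{Waton}. The opposite translation, from PPM to ordered matchings,
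is well known; see~\cite{CFNR,Imamura}. Li and Li~\cite{LiLi} proved, in the language of
2-interval patterns, that containment of matchings is NP-hard for patterns without nested
arcs. For Theorem~\ref{thm-main} the text has to be restricted as well, and we do not use
their result.

Section~\ref{sec-321} contains the whole proof of Theorem~\ref{thm-main}.
Section~\ref{sec-skew} is a supplement that derives Theorem~\ref{thm-skew} from the same
construction.

\section{Hardness for 321-avoiding patterns}\label{sec-321}

A \emph{matching} is a finite set $P$ of ordered pairs of real numbers, called
\emph{arcs}, whose $2|P|$ coordinates are all distinct. These coordinates are the
\emph{ends} of~$P$. If $x<y$, we picture the arc $(x,y)$ as an interval with left end $x$
and right end $y$, and we call two arcs \emph{nested} if one interval contains the other.

A map $f\colon P\to T$ between matchings also acts on ends: it sends the first and second
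coordinates of an arc $p$ to the first and second coordinates of $f(p)$, respectively. We
call $f$ an \emph{embedding} if this map on ends is strictly increasing.

For a positive integer $M$, the permutation $\pad_M(P)$ consists of the arcs of $P$,
regarded as points of the plane, together with $M$ \emph{diagonal points} $(z,z)$,
$d<z<e$, for every two consecutive ends $d<e$ of~$P$.

\begin{lemma}\label{lem-pad}
Let $P$ and $T$ be matchings and let $M>|T|$. Then $P$ embeds into $T$ if and only if
$\pad_M(T)$ contains $\pad_M(P)$.
\end{lemma}

\begin{proof}
An embedding gives an increasing map $h$ on the ends of $P$. There are at least $M$
diagonal points between any two ends of $T$, so $h$ extends to an increasing map that also
takes coordinates of diagonal points to coordinates of diagonal points. Then
$(x,y)\mapsto(h(x),h(y))$ is an occurrence.

Conversely, fix an occurrence. For an end $e$ of an arc $p\in P$, let $e'$ be the
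corresponding coordinate of the image of~$p$. Take any two ends $d<e$ of $P$. At least $M$
diagonal points $(z,z)$ of $\pad_M(P)$ satisfy $d<z<e$. Since $M>|T|$, one of them is mapped
to a diagonal point $(z',z')$, and hence $d'<z'<e'$. So $e\mapsto e'$ is strictly increasing.
In particular, the image of an arc has two different coordinates and is therefore an arc
of~$T$. Thus the occurrence restricts to an embedding of $P$ into~$T$.
\end{proof}

\subsection{The reduction}

An instance of Independent Set is a graph $G$ and an integer $k$, and the question is
whether $G$ has $k$ pairwise nonadjacent vertices. Let $G$ have vertices $0,1,\dots,n-1$ and
edges $a_1b_1,\dots,a_mb_m$, where $a_t<b_t$. We may assume that $m\ge1$ and $k\in[n]$. Put
\[
W=4mn,\qquad N=nW,\qquad K=kW.
\]
The pattern will come from the matching
\[
P=\{I_1,\dots,I_{2mK}\},\qquad\text{where } I_i=(i,\;i+K-\tfrac12).
\]

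For the text, cut $[0,\infty)$ into \emph{cells} $[iW,(i+1)W)$, $i=0,1,\dots$, and give all
numbers in the $i$th cell the \emph{color} $i\bmod n$. The colors are the vertices of $G$, and
the coloring has period~$N$. Starting from $0$, group the cells into consecutive \emph{zones}
$Z_0,Z_1,\dots,Z_{2m}$ of lengths $N,2N,N,2N,\dots,N$. An even-numbered zone has one cell of each
color, in increasing order of colors, and an odd-numbered zone has two cells of each color.

For an integer $x$, define a short arc and a long arc by
\[
A(x)=(x+0.4,\;x+N+0.1),\qquad B(x)=(x+0.3,\;x+2N+0.2).
\]
The fractional parts serve to break ties. They make all ends distinct, and for integers $x,y$
they ensure that
\begin{equation}\label{eq-nest}
A(y)\text{ is nested in }B(x)\quad\text{whenever}\quad x\le y\le x+N.
\end{equation}
The matching $T$ is given by two rules; see Figure~\ref{fig-rules}. For every $t\in[m]$ and every
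integer $x\in Z_{2t-2}$,
\begin{itemize}
\item[(a)] put $A(x)$ and $B(x+N)$ into $T$, unless $x$ has color $a_t$;
\item[(b)] put $B(x)$ and $A(x+2N)$ into $T$, unless $x$ has color $b_t$.
\end{itemize}
This completes the construction.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0)--(12,0);
\foreach \p in {0,3,9,12} \draw (\p,0.1)--(\p,-0.9);
\node at (1.5,-0.8) {$Z_{2t-2}$};
\node at (6,-0.8) {$Z_{2t-1}$};
\node at (10.5,-0.8) {$Z_{2t}$};
\draw[thick] (0.8,0) to[bend left=55] (6.8,0);
\draw[thick] (6.8,0) to[bend left=55] (9.8,0);
\draw[thick,dashed] (2.2,0) to[bend left=55] (5.2,0);
\draw[thick,dashed] (5.2,0) to[bend left=55] (11.2,0);
\node[below] at (0.8,0) {\scriptsize $x$};
\node[below] at (2.2,0) {\scriptsize $y$};
\node[below] at (5.2,0) {\scriptsize $y+N$};
\node[below] at (6.8,0) {\scriptsize $x+2N$};
\node[below] at (9.8,0) {\scriptsize $x+3N$};
\node[below] at (11.2,0) {\scriptsize $y+3N$};
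\end{tikzpicture}
\caption{An integer $x$ of color $a_t$ gets only the arcs of rule (b), and an integer $y$ of
color $b_t$ only those of rule (a). Integers of other colors get both.}
\label{fig-rules}
\end{figure}

\subsection{Correctness}

Both ends of an arc of $T$ have the same color, which we call the color of the arc. Each arc of
$T$ leads from $Z_{j-1}$ to $Z_j$ for some $j\in[2m]$, and the arcs with a given $j$ form the
\emph{layer}~$T_j$. We also split $P$ into $2m$ layers $P_j=\{I_i:(j-1)K<i\le jK\}$.

\begin{lemma}\label{lem-layers}
Let $f\colon P\to T$ be a map such that $f(I_i)$ ends before $f(I_{i+K})$ begins, for all
$i\le(2m-1)K$. Then $f(P_j)\subseteq T_j$ for all $j$. In particular, this holds for every embedding.
\end{lemma}

\begin{proof}
An arc that begins after the end of an arc of $T_j$ begins in $Z_j$ or in a later zone, so it lies
in a later layer. Hence for each $i\in[K]$, the $2m$ arcs $I_i,I_{i+K},\dots,I_{i+(2m-1)K}$ are mapped
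to layers with strictly increasing indices. There are only $2m$ layers.
\end{proof}

\begin{proposition}\label{pro-correct}
The graph $G$ has an independent set of size $k$ if and only if $P$ embeds into~$T$.
\end{proposition}

\begin{proof}
Let $S$ be an independent set of size $k$, and let $X_0$ consist of the $K$ integers in $Z_0$ whose
color is in~$S$. For $t=1,\dots,m$ put
\[
X_{2t-1}=\begin{cases}X_{2t-2}+N&\text{if }a_t\notin S,\\ X_{2t-2}+2N&\text{if }a_t\in S,\end{cases}
\qquad\qquad X_{2t}=X_{2t-2}+3N .
\]
In the first case rule (a) applies to every element of $X_{2t-2}$. In the second case rule (b) does,
because $b_t\notin S$. Note that $X_j\subseteq Z_j$, and list the union of the sets $X_j$ as
$z_1<\dots<z_{(2m+1)K}$. For each $i\in[2mK]$, the matching $T$ then has an arc $J_i$ whose ends have
integer parts $z_i$ and $z_{i+K}$. A right end precedes a left end with the same integer part, just as
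the right end $i-\frac12$ precedes the left end $i$ in~$P$. Therefore $I_i\mapsto J_i$ is an embedding.

Conversely, let $f$ be an embedding. By Lemma~\ref{lem-layers}, $f(P_j)\subseteq T_j$. Let $w_j(v)$ be the
number of arcs of color $v$ in $f(P_j)$. No two arcs of $P$ are nested, so no two arcs of $f(P)$ are.
We make three observations.
\begin{enumerate}
\item[(i)] \emph{$w_1(v)\le W$ for every $v$.}

There are $W$ integers $x$ of color $v$ in $Z_0$, and by~\eqref{eq-nest}, $f$ uses at most one of $A(x)$
and $B(x)$ for each of them.

\item[(ii)] \emph{$w_{2t-1}(a_t)=0$ or $w_{2t-1}(b_t)=0$, for every $t\in[m]$.}

In $T_{2t-1}$, an arc of color $a_t$ has the form $B(x)$ and an arc of color $b_t$ has the form $A(y)$,
with $x,y\in Z_{2t-2}$. Since $a_t<b_t$, we have $x<y<x+N$, so the two arcs are nested.

\item[(iii)] \emph{$|w_j(v)-w_{j+1}(v)|\le2$ for every $v$ and every $j\in[2m-1]$.}

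The right ends of $P_j$ alternate with the left ends of $P_{j+1}$. So their images, which lie in $Z_j$,
alternate too, and within any one cell the numbers of images of the two kinds differ by at most one.
The zone $Z_j$ has at most two cells of color~$v$.
\end{enumerate}
Let $S$ be the set of vertices $v$ such that $w_j(v)>0$ for all $j\in[2m]$. By (ii), $S$ is independent.
By (iii), every $v\notin S$ satisfies $w_1(v)<4m$. Together with (i), this gives
\[
kW=\sum_v w_1(v)<|S|\,W+4mn=(|S|+1)\,W,
\]
and so $|S|\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
An occurrence can be verified in polynomial time, so the problem is in NP. Given $G$ and $k$, put
$M=|T|+1$, $\pi=\pad_M(P)$ and $\tau=\pad_M(T)$. As $|P|\le|T|\le4mN=16m^2n^2$, these permutations are
computable in polynomial time. All arcs of $P$ have the same length, and the arcs of $T$ have two lengths.
Counting the diagonal, $\pi$ lies on two lines of slope~$1$ and $\tau$ lies on three. Hence
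$\pi\in\cC_{2,0}$ and $\tau\in\cC_{3,0}$. By Lemma~\ref{lem-pad} and Proposition~\ref{pro-correct}, $\tau$
contains $\pi$ exactly when $G$ has an independent set of size~$k$.
\end{proof}

\section{Hardness for skew-merged patterns}\label{sec-skew}

Jel\'{\i}nek and Kyn\v{c}l obtain Theorem~\ref{thm-skew} by winding their staircases into spirals, an
operation they call the twirl. We follow this idea, which in our setting amounts to a substitution in
the coordinates.

\subsection{Folding the matchings}

For an arc in $P_j$ or $T_j$, let its left end have \emph{level} $j-1$ and its right end level~$j$. The
ends of level $j$ lie in the interval $(jK,(j+1)K]$ in the case of $P$, and in $Z_j$ in the case of~$T$.
So in both matchings, ends of higher level are larger. All ends are positive. Replace each end $e$ of
level $j$ by
\[
e^*=(-1)^j/e ,
\]
and call the resulting matchings $P^*$ and $T^*$. The ends of each new arc $(x^*,y^*)$ have opposite signs
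and satisfy $|x^*|>|y^*|$.

\begin{lemma}\label{lem-fold}
The matching $P$ embeds into $T$ if and only if $P^*$ embeds into $T^*$.
\end{lemma}

\begin{proof}
Consider a map $f\colon P\to T$ and the corresponding map $f^*\colon P^*\to T^*$. Both before and after the
substitution, the order of two ends of different levels depends only on these levels. Within level $j$,
the substitution keeps the order if $j$ is odd and reverses it if $j$ is even. Hence, if $f$ preserves
layers, then $f$ is an embedding exactly when $f^*$ is.

It remains to see that $f$ preserves layers whenever one of the two maps is an embedding. For $f$, this is
Lemma~\ref{lem-layers}. If $f^*$ is an embedding, then it preserves the signs of ends, since the negative
end of an arc is its smaller end. So it preserves the order of absolute values among ends of equal sign,
which means that $f$ is increasing on the ends of each level. The right end of $I_i$ and the left end of
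$I_{i+K}$ have the same level, so Lemma~\ref{lem-layers} applies again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-skew}}

Let $M=|T|+1$, $\pi^*=\pad_M(P^*)$ and $\tau^*=\pad_M(T^*)$. By Lemmas~\ref{lem-pad} and~\ref{lem-fold} and
Proposition~\ref{pro-correct}, $\tau^*$ contains $\pi^*$ exactly when $G$ has an independent set of size~$k$.

Two arcs of $P$, or of $T$, that are not nested become a decreasing pair of points. Indeed, each of the two
points lies in the upper left or the lower right quadrant, and if they share a quadrant, then one is closer
to the origin than the other in both coordinates. So $P^*$ is a decreasing sequence and $T^*$ is a union of
two. Adding the diagonal, we get $\pi^*\in\cC_{1,1}$ and $\tau^*\in\cC_{1,2}$.

Suppose that $\pi^*$ contains $2413$. The only way to split $2413$ into an increasing and a decreasing sequence
is into $23$ and $41$. So the entries $2$ and $3$ are diagonal points $(z,z)$ and $(z',z')$, while $4$ and $1$ are
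arcs $(x,y)$ and $(x',y')$ of $P^*$, and
\[
y'<z<x<x'<z'<y .
\]
The largest absolute value among these numbers is attained by $y$ or $y'$. This contradicts $|x|>|y|$ and
$|x'|>|y'|$, so $\pi^*$ avoids $2413$.

Finally, reflect both permutations in the vertical axis. Containment is preserved, the pattern now lies in
$\cC_{1,1}\cap\Av(3142)$, and the text lies in $\cC_{2,1}$. The construction takes polynomial time and the
problem is in NP, which proves the theorem. \qed

\section{Final remarks}

Our pattern depends only on the three numbers $n$, $m$ and $k$. Which pairs of vertices are adjacent is
recorded solely by the arcs omitted from~$T$. Proposition~\ref{pro-correct} also shows that containment of
ordered matchings is NP-complete when the pattern has no two nested arcs and the text has no three pairwise
nested arcs.

The short argument costs a larger polynomial: our text has $O(m^4n^4)$ points. For running time lower bounds
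under the exponential time hypothesis, the more economical reduction of~\cite{JOP21} remains the better tool.

\end{document}
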